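\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=0pt,itemsep=-1ex,partopsep=1ex,parsep=1ex}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{alg}[theo]{Algorithm}
\newtheorem{claim}[theo]{Claim}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\lL}{\lambda}
\newcommand{\GG}{\Gamma}
\newcommand{\val}{\operatorname{val}}

\title{On balanced diagonals in frequency squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalising Ryser's conjecture, Cavenagh and Mammoliti \cite{CM} conjectured
that if $(m-1)\lL$ is even then any frequency square of order $n=m\lL$ with $m$ symbols
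has a diagonal containing each symbol exactly $\lL$ times.
We prove this for large $n$ whenever $m \le n^{2/3}/\log^3 n$.
\end{abstract}

\section{Introduction}

A diagonal of a square array is a set of cells meeting each row and each column once,
and a transversal of a Latin square is a diagonal whose symbols are all distinct.
Ryser \cite{ryser} conjectured that a transversal exists whenever the order $n$ is odd.
There has been great progress on partial transversals:
following Hatami and Shor \cite{HS} and Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY},
Montgomery \cite{M} showed that for large $n$ one can always find $n-1$ cells.
The last cell is a different matter, as it can be obstructed by a sum in an abelian group,
and a proof of Ryser's conjecture has to use the parity of $n$ to exclude this.

One can look for more tractable questions by varying the number of symbols.
With more symbols the obstruction disappears: Keevash and Yepremyan \cite{KY} showed that
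a large Latin array with $n^{399/200}$ symbols has a transversal, and this was
reduced to $O(n\log n/\log\log n)$ in \cite{KPSY} and to $250n$ in \cite{M}.
With fewer symbols it remains. A frequency square of order $n=m\lL$ has $m$ symbols,
each appearing $\lL$ times in every row and column, and a diagonal is balanced
if it contains each symbol $\lL$ times. If $m$ is even and $\lL$ is odd then the square
with entries $i+j$ mod $m$ has no balanced diagonal, as every diagonal has sum $0$,
whereas a balanced one would have sum $m/2$.
Cavenagh and Mammoliti \cite{CM} conjectured that for all other parameters
a balanced diagonal exists, and proved this for $m \le 3$.
The case $\lL=1$ is Ryser's conjecture.

We regard a frequency square as an edge-colouring of $K_{n,n}$ in which
every colour forms a $\lL$-regular spanning subgraph, so that diagonals are perfect matchings.
Our result establishes the conjecture for polynomially many colours.

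\begin{theo}\label{main}
Suppose $K_{n,n}$ is edge-coloured with $m$ colours, each forming a $\lL$-regular spanning subgraph,
where $n=m\lL$ is sufficiently large and $m \le n^{2/3}/\log^3 n$.
If $(m-1)\lL$ is even then some perfect matching has exactly $\lL$ edges of each colour.
\end{theo}

In particular, however the symbols of a large Latin square of odd order are divided
into equal classes of size at least $n^{1/3}\log^3 n$, there is a diagonal that
meets every class exactly as often as a transversal would.
This falls short of Ryser's conjecture, which we do not prove.
The idea of using colour switches to detect a hidden abelian group is due to Montgomery \cite{M},
and we also apply his theorem in a form given by
Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP}.
Our contribution is to construct an exact group outside a small exceptional set,
and to cover that set so that the sum obstruction vanishes.

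\section{Proof}

In this section we deduce Theorem \ref{main} from three lemmas,
whose proofs occupy the remaining sections.
Let $k = n^{2/3}/\log^3 n$ and $t = k\log^2 n$, so that $m \le k$ and $\lL \ge n^{1/3}\log^3 n$.

Let $A$ and $B$ be the parts of $K_{n,n}$, let $S$ consist of $\lL$ copies of each colour,
and let $V = A \cup B \cup S$. A \emph{triple} is a set $abs$ where $a \in A$, $b \in B$
and $s$ is a copy of the colour of $ab$. By K\"onig's theorem we can decompose
each colour into perfect matchings $P_s$ indexed by its copies $s$.
We call $abs$ \emph{Latin} if $ab \in P_s$. Each $v \in V$ is in $n$ Latin triples,
and these are disjoint apart from $v$.
We call $W \sub V$ \emph{closed} if it contains either all or none of the copies of each colour;
we then speak of colours being in $W$ or outside $W$.

Our first lemma, proved in Section \ref{sec:abs}, says that outside a small set
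the colouring respects an abelian group, and that colours with the same group element
can be exchanged.

\begin{lemma} \label{absorb}
There are a closed set $W$ of size $O(k\log n)$, an abelian group $\GG$ with $|\GG| \le 2m$,
and a map $\phi: V \sm W \to \GG$, constant on the copies of each colour, with the following properties.
\begin{enumerate}
\item $\phi(a)+\phi(b)+\phi(s)=0$ for every triple $abs$ disjoint from $W$.
\item Every element of $\GG$ equals $\phi(x)-\phi(y)$ for some colours $x,y$ outside $W$.
\item For any $U \sub A \cup B$ with $|U| \le k$ there is a matching $M_0$ of $O(k)$ edges of $K_{n,n}$,
with no vertex in $U \cup W$, no colour in $W$, and at most $\lL/2$ edges of any colour,
such that for any distinct colours $x,y$ outside $W$ with $\phi(x)=\phi(y)$,
some matching on $V(M_0)$ has one edge fewer of colour $x$ than $M_0$, one more of colour $y$,
and the same number of every other colour.
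\end{enumerate}
\end{lemma}

Fix $W$, $\GG$ and $\phi$. The \emph{value} of a triple $f$ is
$\val(f) = -\sum_{u \in f \sm W} \phi(u)$; this is $0$ if $f$ avoids $W$.
If $M$ is a matching of triples that covers $W$ then the sum of $\phi$ over the uncovered vertices is
\begin{equation} \label{total}
\sum_{u \in V \sm W} \phi(u) + \sum_{f \in M} \val(f).
\end{equation}
Our task is to cover $W$ so that (\ref{total}) is zero.

We say that a triple is \emph{simple at $v$} if $v$ is its only vertex in $W$.
Given a subgroup $H$ of $\GG$ and a set $Q \sub V \sm W$, for each $v \in W$ let
$X(v) \sub \GG/H$ be the set of values mod $H$ of the triples that are simple at $v$ and avoid $Q$.
The next lemma, proved in Section \ref{sec:sub}, finds a subgroup within which we can
adjust (\ref{total}) freely, and modulo which there are few values.

\begin{lemma} \label{subgroup}
There are a subgroup $H$ of $\GG$, of index $g$ say, a set $Q \sub V \sm W$ of size $O(t\log n)$,
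and a partition $W = W_0 \cup W_1 \cup W_2$ with $W_0 \sub A \cup B$ and $|W_0| = O(n^{1/3}\log n)$,
with the following properties.
\begin{enumerate}
\item $|X(v)|=1$ for all $v \in W_1$, and $\sum_{v \in W_2} |X(v)| \le 4g$.
\item Suppose $Z \sub W_1 \cap (A \cup B)$ and $Q' \sub V \sm W$ with $|Z| \le n^{1/3}$ and $|Q'| \le t$.
Then every element of the $H$-coset $\sum_{v \in W_1 \sm Z} X(v)$ is the total value of a matching
that avoids $Q \cup Q'$ and consists of one simple triple at each vertex of $W_1 \sm Z$.
\end{enumerate}
\end{lemma}

Let $A' = A \sm (W \cup Q)$ and $B' = B \sm (W \cup Q)$, and note that $|W \cup Q| = O(n^{2/3})$.
We give each edge $ab$ between $A'$ and $B'$ the \emph{label} $-\phi(a)-\phi(b)$ mod $H$.
If its colour $x$ is outside $W$ then its label is $\phi(x)$ mod $H$.
If $x$ is in $W$ then the labels on edges of colour $x$ form the set $X(v)$, for any copy $v$ of $x$.

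\begin{claim} \label{hall}
The index $g$ divides $m$, and there is a map $\ell$ from the colours to $\GG/H$,
taking each value $m/g$ times, such that for each colour $x$
at least $\lL t$ edges of colour $x$ have label $\ell(x)$.
\end{claim}

To prove this, for $\gamma \in \GG/H$ let $\rho(\gamma)$ and $\kappa(\gamma)$ count the vertices
of $A'$ and $B'$ on which $\phi$ is $\gamma$ mod $H$. Considering a perfect matching
in any colour $x$ outside $W$ gives $\sum_\gamma |\rho(\gamma)-\kappa(-\phi(x)-\gamma)| = O(n^{2/3})$.
By Lemma \ref{absorb}(ii), it follows that $\rho$ is within $\ell_1$-distance $O(n^{2/3})$
of each of its translates, and so of the constant $|A'|/g$. The same applies to $\kappa$.
Write $n' = n - |A \sm A'| - |B \sm B'| = (1-o(1))n$.
Expanding the convolution of $\rho$ and $\kappa$ about these constants, the cross terms vanish,
so for any $T \sub \GG/H$ the number of edges with label in $T$ is
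\begin{equation} \label{bylabel}
|A'||B'||T|/g + O(n^{4/3}) = nn'|T|/g + O(n^{4/3}).
\end{equation}
On the other hand, by inclusion-exclusion, for any set $C$ of colours
the number of edges between $A'$ and $B'$ with colour in $C$ is
\begin{equation} \label{bycolour}
\lL n'|C| + O(n^{4/3}).
\end{equation}
The error terms are $o(\lL n')$, uniformly in $T$ and $C$.

Call a colour mixed if its edges have at least two labels.
All $\lL$ copies of a mixed colour are in $W_2$, so by Lemma \ref{subgroup}(i)
there are at most $4g/\lL$ pairs consisting of a mixed colour and one of its labels.
Hence at least $g/2$ labels are clean, meaning that they do not occur on any mixed colour.
If $T$ is a set of clean labels and $C$ is the set of colours on which they occur
then (\ref{bylabel}) and (\ref{bycolour}) count the same edges, so $|C| = m|T|/g + o(1)$.
Taking $|T|=1$, each clean label occurs on exactly $j$ colours,
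where $j$ is the nearest integer to $m/g$.
Taking $T$ to be all clean labels then gives $|jg-m| = o(1)$, so $m=jg$.

Now join a colour to a label if at least $\lL t$ edges have that colour and label.
Each unmixed colour is joined to its label, so at most $4gt = O(n^{4/3})$ edges
have a colour and label that are not joined.
If $C$ is any set of colours and $T$ is its neighbourhood then
(\ref{bylabel}) and (\ref{bycolour}) give $|C| \le j|T|+o(1)$, so $|C| \le j|T|$.
The claim follows from Hall's theorem, applied with $j$ copies of each label.

\medskip

We will cover $W \cap S$ according to $\ell$, and $W \cap (A \cup B)$ by imitating
a monochromatic perfect matching. Call a Latin triple $abs$ with $s \notin W \cup Q$ \emph{bad} if either
\begin{enumerate}
\item one of $a,b$ is in $W$ and the other is in $W \cup Q$, or
\item it avoids $Q$ and is simple at some $v \in W_2$, and fewer than $t$ Latin triples
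that avoid $Q$ and are simple at $v$ have the same value mod $H$.
\end{enumerate}
There are at most $2|W||W \cup Q| + 4gt = o(n^{4/3})$ bad triples,
so we can fix $s \in S \sm (W \cup Q)$ lying in $o(n^{1/3})$ of them.
Let $F$ be the set of Latin triples containing $s$.

Let $M_1$ be obtained from the triples of $F$ that are bad or meet $W_0$
by giving their edges distinct copies of the colour of $s$.
This is possible as there are $O(n^{1/3}\log n) < \lL/2$ such triples, and it does not change their values.
Next let $M_0$ be given by Lemma \ref{absorb}(iii) with $U = V(M_1) \cap (A \cup B)$.
We regard $M_0$ as a matching of triples, by giving its edges distinct unused copies of their colours.

We now greedily choose a matching $M_2$, disjoint from $M_0 \cup M_1$, consisting of
one simple triple at each $v \in W_2 \sm V(M_1)$. Only $O(k\log n) = o(t)$ vertices are in use at any time.
If $v \in A \cup B$ then we require the same value mod $H$ as the triple of $F$ containing $v$.
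That triple is not bad, so there are at least $t$ Latin candidates,
and each vertex in use excludes at most one.
If $v$ is a copy of a colour $x$ then we require the value $\ell(x)$ mod $H$.
There are at least $\lL t$ candidates, and each vertex in use excludes at most $\lL$.

Let $Z = W_1 \cap V(M_1)$ and $Q' = V(M_0 \cup M_1 \cup M_2) \sm W$.
Every vertex of $Z$ is in a bad triple of $F$, so $|Z| \le n^{1/3}$, and also $|Q'| \le t$.
Consider any matching $M_3$ as in Lemma \ref{subgroup}(ii) and let
$M = M_0 \cup M_1 \cup M_2 \cup M_3$, which covers $W$.
As $|X(v)|=1$ for $v \in W_1$, the triples of $M_3$ automatically satisfy
the requirements that we imposed on $M_2$.
Thus, working mod $H$, the triples of $M$ that meet $W \cap (A \cup B)$ have total value
\[ \sum_{f \in F} \val(f) = -n\phi(s) - \sum_{u \in (A \cup B) \sm W} \phi(u), \]
and each copy of a colour $x$ contributes $\ell(x)$ to (\ref{total}), whether or not it is in $W$.
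Therefore (\ref{total}) is congruent mod $H$ to
\[ -n\phi(s) + \frac{\lL m}{g} \sum_{\gamma \in \GG/H} \gamma. \]
The first term is zero in $\GG/H$, as $g$ divides $n$.
Pairing elements with their inverses shows that $\sum_\gamma \gamma$ has order at most $2$,
and is zero if $g$ is odd. If $g$ is even then so is $m$, so by hypothesis $\lL$ is even.
In either case the second term is zero too.
Thus (\ref{total}) lies in $H$, so by Lemma \ref{subgroup}(ii) we can choose $M_3$ to make it zero.

To finish we use the following lemma, proved in Section \ref{sec:near}.

\begin{lemma} \label{near}
Let $M$ be a matching of at most $n^{0.9}$ triples, let $b \in B \sm V(M)$,
and let $A_0 \sub A$ with $|A_0| \le n^{0.9}$.
Then $M$ extends to a matching of $n-1$ triples that covers $A_0$ and does not cover $b$.
\end{lemma}

We apply this with any $b \in B \sm V(M)$, taking $A_0$ to be the set of
at most $|W|$ vertices joined to $b$ by a colour in $W$.
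The uncovered vertices are $b$, some $a \in A \sm A_0$, and a copy of some colour $y$.
None of them is in $W$, and nor is the colour $x$ of $ab$.
The new triples have value $0$, so (\ref{total}) is still zero, i.e.\ $\phi(a)+\phi(b)+\phi(y)=0$.
By Lemma \ref{absorb}(i) we deduce $\phi(x)=\phi(y)$.
Adding the edge $ab$ gives a perfect matching of $K_{n,n}$, which is as required if $x=y$.
Otherwise, it has $\lL+1$ edges of colour $x$, it has $\lL-1$ of colour $y$, and it has $\lL$ of each other colour,
so we can correct it by replacing $M_0$ as in Lemma \ref{absorb}(iii).
This proves Theorem \ref{main}.

\section{An absorbing matching} \label{sec:abs}

Here we prove Lemma \ref{absorb}. We identify the colours with the unit vectors of $\mb{Z}^m$,
and say that a vector has the colours in its support.
A \emph{dipole} is a vector $x-y$, where $x$ and $y$ are colours; we allow $x=y$.
A \emph{switch} is a $4$-cycle of $K_{n,n}$ in which two opposite edges are called old
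and the other two new. Its vector is the sum of the new colours minus the sum of the old colours.
Reversing a switch, by interchanging old and new, negates its vector.
We call switches disjoint if they share no vertex of $A \cup B$.
For closed $W$, an edge or switch is \emph{$W$-free} if it has no vertex or colour in $W$.
All closed sets in this section have size at most $n/1000$.

\begin{claim} \label{move}
Let $W$ be closed and $x \ne y$ be any colours. Then at least $0.9m$ colours $z$ outside $W$
have the following property. For any $U \sub A \cup B$ with $|U| \le n/100$
there are a colour $z'$ outside $W$ and a switch with colours $x,y,z,z'$
and no vertex in $U \cup W$ whose vector is $(z-z')-(x-y)$.
The same holds with $z'-z$ in place of $z-z'$.
\end{claim}

Indeed, choose $a,a' \in A$ independently and uniformly at random,
and let $b$ and $b'$ be uniformly random neighbours of $a$ in colours $x$ and $y$.
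Let $z$ and $z'$ be the colours of $a'b$ and $a'b'$.
If $a \ne a'$ then we obtain a switch with old edges $ab$, $a'b'$ and the required vector.
Both $z$ and $z'$ are uniformly distributed, so by Markov's inequality at least $0.9m$ values of $z$
are outside $W$ and give conditional probability at most $1/4$ to $z'$ being in $W$.
Conditional on $z$, each of $a,a',b,b'$ is still uniformly distributed,
and $a=a'$ has probability at most $1/\lL$. As $1/4 + 4 \cdot 0.011 + 1/\lL < 1$,
the first statement follows, and conditioning on $z'$ instead gives the second.

\medskip

Given two dipoles, we can therefore use two disjoint switches to move them to $z'-z$ and $z-z''$
for a common $z$, and so turn their sum into a dipole (the zero dipole needs no switch).
Repeating this, any vector $u$ with coordinate sum $0$ can be \emph{reduced} to a dipole
with no colour in $W$, by adding the vectors of at most $\|u\|_1$ switches
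that have no vertex in $W$, and no colour in $W$ apart from colours of $u$.
If $\|u\|_1 \le 50$ then we can take these switches to be disjoint
and to avoid any given set of at most $n/200$ vertices.

Let $\GG(W)$ be the group of integer vectors with coordinate sum $0$ and no colour in $W$,
modulo the vectors of $W$-free switches. Each element is represented by a dipole,
and so by Claim \ref{move} has a representative $z-z'$ for at least $0.9m$ colours $z$.
There are only $m^2$ pairs $(z,z')$, so $|\GG(W)| \le 2m$.
Claim \ref{move} also shows that for $W \sub W'$ the natural map $\GG(W') \to \GG(W)$ is surjective,
so either it is an isomorphism or $|\GG(W')| \ge 2|\GG(W)|$.
Starting from $W=\es$ and enlarging it at most $\log_2(2m)$ times,
we obtain a closed set $W$ of size $O(k\log n)$ such that
\begin{equation} \label{stable}
\GG(W') \to \GG(W) \text{ is an isomorphism for all closed } W' \supseteq W
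\text{ with } |W' \sm W| \le 10^5 k.
\end{equation}

Let $\GG = \GG(W)$, fix a colour $x_0$ outside $W$, and let $\phi(x)$ be the class of $x-x_0$.
Then property (ii) holds. For a $W$-free edge $ab$, write $\phi(ab)$ for $\phi$ of its colour.
Each vertex of $(A \cup B) \sm W$ is in at least $0.99n$ edges that are $W$-free.
For $a,a' \in A \sm W$ let $\delta(a,a') = \phi(ab)-\phi(a'b)$, where $ab$ and $a'b$ are $W$-free.
By definition of $\GG$ this does not depend on $b$, and using a common $b$ for three vertices gives
$\delta(a,a')+\delta(a',a'') = \delta(a,a'')$.
Fix $a_0 \in A \sm W$ and let $\phi(a) = -\delta(a,a_0)$.
For $b \in B \sm W$ let $\phi(b) = -\phi(a)-\phi(ab)$, which does not depend on the choice of
the $W$-free edge $ab$. This gives property (i).

For property (iii), we first show that relations in these groups can be derived using only short vectors.

\begin{claim} \label{chain}
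If $W'$ is closed and a dipole $d$ represents zero in $\GG(W')$ then there is a sequence
$0=u_0,u_1,\dots,u_N=d$ in which each $\|u_i\|_1 \le 50$
and each $u_{i+1}-u_i$ is the vector of a $W'$-free switch.
\end{claim}

In the proof we only consider dipoles with no colour in $W'$.
Write $u \approx_j v$ if $u-v$ is a sum of at most $j$ vectors of $W'$-free switches.
For any dipoles $e,w$ there is a dipole $f \approx_2 e+w$.
Call dipoles $f,f'$ adjacent if there are dipoles $e,e',w$ with
\[ e \approx_8 e', \qquad f \approx_2 e+w, \qquad f' \approx_2 e'+w. \]
Adjacent dipoles satisfy $f \approx_{12} f'$. Conversely, if $f \approx_8 f'$
then $f$ and $f'$ are adjacent, as we can take $w=0$.
Let $[f]$ denote the component of $f$ in the resulting graph.

Define $[f]+[v] = [p]$, where $p$ is any dipole with $p \approx_2 f+v$.
To check that this is well-defined, suppose that $f,f'$ are adjacent as above (possibly equal),
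and that $p \approx_2 f+v$ and $p' \approx_2 f'+v$.
Choose dipoles $w' \approx_2 w+v$, $h \approx_2 e+w'$ and $h' \approx_2 e'+w'$.
Then $h$ and $h'$ are adjacent, $p \approx_8 h$ and $p' \approx_8 h'$, so $[p]=[p']$.
The operation is commutative, with identity $[0]$ and inverses $[-f]$.
It is associative, as the two ways of adding three dipoles give results related by $\approx_8$.
Thus the components form an abelian group, and $x \mapsto [x-x_1]$,
for any fixed colour $x_1$ outside $W'$, extends to a homomorphism on the integer vectors
with no colour in $W'$. It sends each dipole $f$ to $[f]$.
It sends the vector of any $W'$-free switch to $[0]$,
as this is a sum $f+v$ of two dipoles with $0 \approx_1 f+v$.
Hence $[d]=[0]$. Taking a path from $0$ to $d$ and expanding each of its edges
into at most $12$ switches proves the claim.

\medskip

Now fix $U$ as in (iii). On each class of colours with a common value of $\phi$,
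choose a tree of diameter at most $4$ and maximum degree at most $3\sqrt{m}$.
For each edge $xy$ of these trees we call $x-y$ and $y-x$ \emph{targets}.
There are at most $2m$ targets, each is zero in $\GG$, and each colour is in at most $6\sqrt{m}$ of them.
We will construct in turn four families of $W$-free switches, all disjoint from each other and from $U$,
such that in each family every target is the total vector of some subfamily.
Then we let $M_0$ consist of all their old edges.
If $\phi(x)=\phi(y)$ then $y-x$ is a sum of at most four targets,
so exchanging old edges for new in the corresponding subfamilies alters $M_0$ as required.

Throughout, we maintain a closed set $W'$, which starts as $W \cup U$.
Whenever we add a switch to a family we add its vertices to $W'$, and at the end of each step
we add to $W'$ any colour that appears on at least $\lL/4$ edges of the switches added so far.
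While constructing a family we also keep a list of dipoles, called \emph{nodes},
each of which is the total vector of a subfamily. A node is \emph{live} if it has no colour in $W'$,
and a colour is \emph{crowded} if it is in at least $\sqrt{\lL}$ nodes.

\begin{alg} \label{plant}
Start with an empty family and the single node $0$.
While some target $d$ is not the total vector of a subfamily, perform the following step.
\begin{enumerate}
\item Using Claim \ref{move} for $W'$, find a switch that moves $d$ to a dipole $d'$ with no colour in $W'$.
Then $d'$ is zero in $\GG(W')$ by (\ref{stable}), so Claim \ref{chain} gives a sequence $0=u_0,\dots,u_N=d'$.
Let $u_{N+1}=d$, and for $0 \le i \le N$ let $\sigma_i$ be the resulting switch with vector $u_{i+1}-u_i$.
\item For $i=1,\dots,N$ choose a set $R_i$ of at most $50$ disjoint $W'$-free switches,
disjoint from $\sigma_{i-1}$, $\sigma_i$ and $R_{i-1}$, that reduces $u_i$ to a dipole $d_i$
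with no crowded colour. Here $R_0=R_{N+1}=\es$, $d_0=0$ and $d_{N+1}=d$.
Let $T_i$ consist of $\sigma_i$, the switches of $R_{i+1}$, and the reverses of those of $R_i$.
These are disjoint and have total vector $d_{i+1}-d_i$.
\item Say that $i \in \{0,\dots,N\}$ is reached if $d_i$ is obtained from a live node by adding
the vectors of a set $L_i$ of at most two disjoint $W'$-free switches that are disjoint from $T_i$.
Note that $0$ is reached.
\item If $N$ is reached then add $L_N \cup T_N$ to the family, which deals with $d$.
Otherwise, choose $i<N$ such that $i$ is reached and $i+1$ is not,
add $L_i \cup T_i$ to the family, make $d_{i+1}$ a node, and add the vertices of $T_{i+1}$ to $W'$.
\end{enumerate}
\end{alg}

We show by induction that no list ever has more than $3m$ nodes.
While this holds, the four families take at most $20m$ steps in total.
Each step adds at most $103$ switches to a family and at most $816$ vertices of $A \cup B$ to $W'$.
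Hence at most $16 \cdot 103 \cdot 20m/\lL$ colours are added to $W'$,
and $|W' \sm W| \le 10^5 k$, which justifies the use of (\ref{stable}).
Also, the crowded colours have $O(n/\sqrt{\lL}) = o(n)$ copies in total,
so they can be included in the closed set when performing the reductions in (ii).

Each colour is in at most $\sqrt{\lL}+1$ nodes, so only $O(m/\sqrt{\lL}) < m$ nodes are not live.
By the choice of $i$ in (iv), no two live nodes differ by the total vector of
a set of at most two disjoint $W'$-free switches.
Suppose that there are $2m+1$ live nodes. By averaging, there is a colour $z$ such that
more than $m$ of them are zero or satisfy the conclusion of Claim \ref{move} for $z$ and $W'$.
We can then move these nodes to dipoles $z-z'$ using disjoint $W'$-free switches.
Two of them receive the same $z'$, which is a contradiction.
Thus there are at most $2m$ live nodes, which completes the induction.

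Therefore the algorithm terminates, and $|M_0| = O(k)$.
A colour appears on at most $\lL/4+O(1)$ edges of the families by the time it enters $W'$.
After that it is only used in the switch $\sigma_N$ for a target containing it,
which happens at most $24\sqrt{m} = o(\lL)$ times.
Thus $M_0$ has at most $\lL/2$ edges of each colour, and Lemma \ref{absorb} follows.

\section{Subgroup algorithm} \label{sec:sub}

Next we prove Lemma \ref{subgroup}. We use Kneser's theorem \cite{K}:
if $Y_1,\dots,Y_r$ are non-empty subsets of a finite abelian group, $Y=Y_1+\dots+Y_r$,
and $H' = \{h : Y+h=Y\}$ is the stabiliser of $Y$, then $|Y| \ge \sum_i |Y_i+H'| - (r-1)|H'|$.

We start with $H=\GG$, $W_1=W$ and $W_0=W_2=Q=\es$, and maintain $|X(v)|=1$ for all $v \in W_1$.
We only ever have to avoid $o(n)$ vertices, so there is always a simple triple available at each $v \in W$.

\begin{alg} \label{descend}
If Lemma \ref{subgroup}(ii) holds then stop. Otherwise, fix $Z$ and $Q'$ for which it fails,
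write $W_1 \sm Z = \{v_1,\dots,v_r\}$, let $U_0=\{0\}$, perform the following round, and repeat.
\begin{enumerate}
\item For $i=1,\dots,r$ select simple triples at $v_i$ one at a time, each avoiding $Q \cup Q'$
and sharing no vertex outside $W$ with a triple selected earlier in the round.
Let $Y_i$ be the set of their values. Select the first arbitrarily, and continue as long as
some available triple would enlarge $U_{i-1}+Y_i$. Then let $U_i = U_{i-1}+Y_i$.
\item Add to $Q$ the set $Q'$ and all vertices outside $W$ of the selected triples.
Let $Y^*_i$ consist of $Y_i$ and the values of all simple triples at $v_i$ that avoid the new $Q$.
\item Let $H'$ be the stabiliser of $U_r$. Move $Z$ to $W_0$, move to $W_2$ each $v_i$
for which $Y^*_i$ meets at least two cosets of $H'$, and replace $H$ by $H'$.
\end{enumerate}
\end{alg}

Consider any round. Choosing one selected triple at each $v_i$ always gives a matching,
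so by the choice of $Z$ and $Q'$, the set $U_r$ is a non-empty proper subset of a coset of $H$.
Thus $H'$ is a proper subgroup of $H$, so there are at most $\log_2(2m)$ rounds.
Every selection other than the first at each vertex enlarges the current sumset,
so at most $|W|+|\GG|$ triples are selected in a round, and $Q$ grows by $O(t)$.
This gives the bounds on $|Q|$ and $|W_0|$.
By (iii), we still have $|X(v)|=1$ for each $v$ remaining in $W_1$.

It remains to bound $\sum_{v \in W_2}|X(v)|$. Any simple triple at $v_i$ avoiding the new $Q$
was available when we stopped selecting at $v_i$, so $U_{i-1}+Y^*_i = U_i$.
Hence $U_r = Y^*_1+\dots+Y^*_r$. If $Y^*_i$ meets $y_i$ cosets of $H'$
then Kneser's theorem gives $\sum_i (y_i-1) \le |H|/|H'|$,
so the sum of $y_i$ over the vertices moved to $W_2$ is at most $2|H|/|H'|$.
Let $H^* \le H'$ be the subgroup at the end of the algorithm.
As $Q$ only grows, these vertices contribute at most $2|H|/|H^*|$ to the final value of $\sum_{v \in W_2}|X(v)|$.
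Since $|H|$ at least halves in each round, the total is at most $4|\GG|/|H^*| = 4g$,
as required for Lemma \ref{subgroup}.

\section{An almost perfect matching} \label{sec:near}

Finally, we prove Lemma \ref{near}. A digraph is properly coloured if no two arcs
of the same colour share a head or share a tail. A properly coloured digraph without loops
is $(n,\eps)$-typical if its number of vertices, all in-degrees and out-degrees,
and the number of arcs of each colour are $(1 \pm \eps)n$.
We use the following statement from \cite[Section 2.3]{BMMP}, where it is derived from \cite{M}.
We take $p=1/3$ and $\eps = (\log n)^{-K}$ for a sufficiently large constant $K$.

\begin{lemma} \label{bpw}
Let $D$ be a properly coloured $(n,\eps)$-typical digraph. Let $X$ and $Y$ be disjoint $p$-random
sets of vertices, and independently let $C$ be a $p$-random set of colours.
Then whp the following holds. For any disjoint sets of vertices $X',Y'$ and set of colours $C'$,
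differing from $X,Y,C$ in at most $\eps n$ elements each, with $|X'|=|Y'|+1 \le |C'|$,
there is a rainbow matching of $|Y'|$ arcs from $X'$ to $Y'$ with colours in $C'$.
\end{lemma}

Identify $A \sm V(M)$ with $B \sm V(M)$ by a random bijection.
For each $s \in S$, the probability that at least $j$ edges of $P_s$ become loops is at most $1/j!$,
so we can fix a bijection for which every $P_s$ gives at most $n^{0.9}$ loops.
Let $D$ have an arc from $a'$ to $b'$ of colour $s$ for each Latin triple $a'b's$
that is disjoint from $M$ and does not give a loop. Then $D$ is properly coloured and $(n,\eps)$-typical.

Partition its vertices into $V_1,V_2,V_3$ and its colours into $C_1,C_2,C_3$
by independent uniformly random choices. Let $A_i \sub A$ correspond to $V_i$
and $B_i \sub B$ to $V_{i+1}$, with indices mod $3$.
By Lemma \ref{bpw} and Azuma's inequality we can fix the partitions so that
the conclusion of Lemma \ref{bpw} holds for each $(A_i,B_i,C_i)$,
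all of these sets have size $n/3 \pm n^{0.9}$,
and every element of $V \sm V(M)$ is in at least $n/20$ Latin triples
whose other two vertices are in $A_3 \cup B_3 \cup C_3$.

For $i=1,2$, Lemma \ref{bpw} gives a matching of Latin triples that avoids $b$
and covers all but $O(n^{0.9})$ vertices of $A_i \cup B_i \cup C_i$.
We greedily cover the remaining vertices of these sets other than $b$, and any remaining vertices of $A_0$,
using Latin triples whose other two vertices are in $(A_3 \cup B_3 \cup C_3) \sm \{b\}$.
Apart from $b$, the uncovered vertices now form sets $X' \sub A_3 \sm A_0$, $Y' \sub B_3$ and $C' \sub C_3$,
each missing $O(n^{0.9})$ elements, with $|X'|=|Y'|+1=|C'|$.
One more application of Lemma \ref{bpw} gives the matching required for Lemma \ref{near}.

\medskip

\nib{Postscript.}
The parity hypothesis was used only once, to evaluate the sum of the elements of $\GG/H$.
Thus in the range of Theorem \ref{main}, a frequency square with no balanced diagonal
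must respect an abelian group of even order outside $o(n^{2/3})$ rows, columns and copies of symbols.
The exponent $2/3$ comes from triples with two exceptional vertices.
Up to logarithmic factors, our bounds allow about $m^2/n$ of these through a typical vertex,
and both Claim \ref{hall} and the construction of $M_1$ need this to be smaller than $\lL$.
To go further by this method one would have to control how the exceptional vertices interact.

\end{document}
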